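# A short construction of exotic 4-manifolds of signature 0, 1, 2 and 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Akhmedov and Sakallı on irreducible exotic 4-manifolds of nonnegative signature. We glue a blown-up torus bundle over the torus to a blow-up of Hirzebruch's surface. The fundamental group of the result is solvable and perfect, hence trivial. The proof uses no Luttinger surgery and no previously constructed exotic manifold. In signature 3 it improves the range from $b^+\ge 29$ to $b^+\ge 21$.

## 1. Introduction

Write $e$ for the Euler characteristic, $\sigma$ for the signature, and $\chi=(e+\sigma)/4$. A closed smooth 4-manifold is *irreducible* if in every connected sum decomposition one of the two summands is a homotopy sphere. Put
$$M_{n,s}=(2n-1)\,\mathbb{CP}^2\,\#\,(2n-1-s)\,\overline{\mathbb{CP}}{}^2 .$$

**Theorem.** *Let $s\in\{0,1\}$ and $n\ge 12$, or let $s\in\{2,3\}$ and $n\ge 11$. Then the homeomorphism class of $M_{n,s}$ contains*

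- *infinitely many pairwise nondiffeomorphic irreducible symplectic 4-manifolds, and*
- *infinitely many pairwise nondiffeomorphic irreducible 4-manifolds that admit no symplectic structure.*

*Being irreducible, none of them is diffeomorphic to $M_{n,s}$.*

This contains both main theorems of Akhmedov and Sakallı [AS, Theorems 1.1 and 1.2].

### Previous results

| Signature $s$ | [AS] | Best previous range known to us | This paper |
|---|---|---|---|
| 0 | $n\ge12$ | $n\ge 2$ [B] | $n\ge 12$ |
| 1 | $n\ge14$ | $n\ge 9$ [ASY] | $n\ge 12$ |
| 2 | $n\ge13$ | $n\ge 10$ [ASY] | $n\ge 11$ |
| 3 | $n\ge15$ | $n\ge 15$ [AS], as recorded in [APSY] | $n\ge 11$ |

The proof in [AS] sums Hirzebruch's surface with five different exotic manifolds of negative signature. It then reaches all larger $n$ through the geography theorems of [ABBKP, AP]. These inputs rest on Luttinger surgeries and delicate calculations with based loops; see [BK] for a recent treatment in signature $-1$. Akhmedov, Sakallı and Yeung [ASY] use exotic pieces of the same kind, together with the Cartwright–Steger surface.

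In signature zero, Baykur and Hamada [BH] reached $n\ge5$ using mapping class group factorizations and Luttinger surgery. Baykur [B] reached $n\ge2$ by computing the fundamental group of a symplectic sum after nine Luttinger surgeries. Akhmedov, Park and Yeung [APY] give another construction for $n\ge3$.

### What is new

The main contribution is the proof, which treats all four signatures at once. The cases $s=3$, $11\le n\le14$ also appear to be new.

In [AS], the fundamental group of Hirzebruch's surface is killed by gluing on a simply connected manifold, and the difficulty lies in building that manifold. We observe that it is enough to glue on a piece with *solvable* fundamental group, such as a blown-up torus bundle over the torus. The group of the sum is then solvable, so it is trivial as soon as $H_1=0$. To arrange $H_1=0$ we only have to match two curves on one side with two curves on the other.

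Thus two short arguments replace the exotic pieces and the geography theorems. One shows that a meridian generates a normal subgroup (Lemma 1). The other finds two null-homologous curves by using deck transformations (Lemma 3).

Several ingredients are borrowed. The complex surface is due to Hirzebruch [H]; see also [BC, CD]. The idea of summing along its genus 6 surface is from [AS]. The surface $G_1$ below is the torus bundle version of a surface of Akhmedov and Park [AP]. Cables go back to [FS2, S], and bundles with fibered knot monodromy were used to kill fundamental groups in [FS3, A]. We prove all the properties of these ingredients that we need. Only general theorems are quoted.

## 2. Standard tools

**Sums** [G]. Let $F_i\subset X_i$, $i=1,2$, be connected symplectic surfaces of genus $g\ge1$ and square zero in closed symplectic 4-manifolds. Choose framings and any orientation-preserving diffeomorphism $F_1\to F_2$. Gluing the two exteriors along $F_i\times S^1$ gives a symplectic manifold $X_1\#_{F_1=F_2}X_2$. Up to scale, the forms are unchanged away from the $F_i$. The surfaces $F_i\times\{\mathrm{pt}\}$ in the gluing hypersurface are symplectic. The invariants of the sum are
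$$\sigma=\sigma(X_1)+\sigma(X_2),\qquad \chi=\chi(X_1)+\chi(X_2)+g-1. \tag{1}$$

**Minimality.** By Usher's theorem [U], the sum is minimal if neither $X_i$ is an $S^2$-bundle and neither $X_i\setminus F_i$ contains a symplectic sphere of square $-1$. None of our summands will be an $S^2$-bundle.

The second condition holds when $X_i$ is minimal. It also holds when $X_i$ is obtained from an aspherical manifold by $k\ge0$ blow-ups and each exceptional class has nonzero intersection with $F_i$. Indeed, the class of any sphere is then a combination of the exceptional classes. If it has square $-1$, it is one of them up to sign.

**Nodes.** A node of a symplectic surface, modelled on $\{zw=0\}\subset\mathbb C^2$, can be removed symplectically by smoothing it or by blowing it up. In a small ball, the complement of the node retracts to the Hopf link complement. Its group is $\mathbb Z^2$, generated by the meridians $m,\mu$ of the two branches.

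After smoothing, the local complement is $\{zw\ne\varepsilon\}$. After blowing up, it is a disk bundle over an annulus. In both cases its group is $\mathbb Z$, generated by either meridian. By van Kampen's theorem, each operation changes the group of the whole complement by adding one relation $m=\mu^{\pm1}$.

**Cables.** A connected symplectic surface $F$ of square zero has a neighborhood $F\times U$ with a product form, where $U\subset\mathbb C$ is a small disk about $0$. Let $f\colon F\to S^1$ be smooth and of degree one on some loop. For small $\varepsilon>0$, the *$d$-cable*
$$\{(p,w)\in F\times U : w^d=\varepsilon^d f(p)\}$$
is a connected unbranched $d$-fold cover of $F$, disjoint from $F$. It represents $d[F]$, so it has square zero. It is symplectic, because $|w|$ is constant on it and so the area form of $U$ restricts to zero.

## 3. Three pieces made from torus bundles

Fix a small disk $D\subset T^2$ about $0$ and a point $p_0\in D\setminus 0$. Let $\phi\colon T^2\to T^2$ be an area-preserving diffeomorphism that is the identity on $D$ and acts on the free group $\pi_1(T^2\setminus0,p_0)=\langle a,b\rangle$ by
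$$a\mapsto b^{-1},\qquad b\mapsto ba .$$
This is the monodromy of the trefoil, a product of two Dehn twists. The property we need is that
$$\phi_*(a)=a\ \text{ and }\ \phi_*(b)=b\quad\text{imply}\quad a=b=1. \tag{2}$$

For $g=1,2$, let $\Sigma_g$ be a closed surface of genus $g$ with a nonseparating simple closed curve $c$. Cut $T^2\times\Sigma_g$ along $T^2\times c$ and reglue by $\phi$. The result is a torus bundle $B_g\to\Sigma_g$, to which the product symplectic form descends.

The manifold $B_g$ is aspherical. It has $e=\sigma=0$, since cutting and regluing changes neither number. It contains $D\times\Sigma_g$, so $0\times\Sigma_g$ is a symplectic section of square zero. By (2), the projection induces $H_1(B_g)\cong H_1(\Sigma_g)$. The group $\pi_1(B_1)=\mathbb Z^2\rtimes\mathbb Z^2$ is solvable.

We define three pairs $(Y_j,G_j)$.

- Let $Y_0=B_2$ and $G_0=0\times\Sigma_2$.
- Choose a closed disk $U\subset\Sigma_1\setminus c$. Let $F'\subset T^2\times U\subset B_1$ be the 2-cable of the central fiber, formed with a map $f$ equal to $1$ on $D$. The torus $F'$ meets the section in the two points $(0,\pm\varepsilon)$, and their union has square $4$. Smooth one node and blow up the other. This gives $G_1\subset Y_1=B_1\#\overline{\mathbb{CP}}{}^2$.
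- In $B_1$, smooth the union of a fiber and the section, and blow up two points of the resulting surface of square $2$. This gives $G_2\subset Y_2=B_1\#2\overline{\mathbb{CP}}{}^2$.

In each case $G_j$ is a symplectic surface of genus 2 and square zero. It has nonzero intersection with every exceptional class, and
$$\chi(Y_j)=0,\qquad\sigma(Y_j)=-j .$$

**Lemma 1.** *For $j=1,2$, the group $\Gamma_j=\pi_1(Y_j\setminus G_j)$ is solvable, and the projection $Y_j\to\Sigma_1$ induces an isomorphism $H_1(Y_j\setminus G_j)\cong H_1(\Sigma_1)$.*

*Proof.* An exceptional sphere meets $G_2$ once, so the meridian of $G_2$ is trivial and $\Gamma_2=\pi_1(B_1)$. This settles $j=2$.

For $j=1$, let $\Omega\subset B_1$ be the complement of $F'$ and the section. Take the base point $(p_0,w_0)$ with $w_0\in\partial U$, and consider the subsets
$$\Omega'=(D\setminus0)\times(\Sigma_1\setminus\{\pm\varepsilon\}),\qquad \Omega''=\Omega\cap(T^2\times U).$$
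Their groups generate $\pi_1(\Omega)$. Indeed, the part of $\Omega$ over $\Sigma_1\setminus\operatorname{int}U$ is a punctured torus bundle with a section in $\Omega'$ and a fiber in $\Omega''$, and it meets $\Omega''$ in a connected set.

Let $\mu$ generate $\pi_1(D\setminus 0)$. It is a meridian of the section, and it is central in $\pi_1(\Omega')$. Let $m_+,m_-$ be meridians of $F'$ that generate the group of $p_0\times(U\setminus\{\pm\varepsilon\})$. This twice-punctured disk is a fiber of the bundle $\Omega''\to T^2\setminus0$. Hence $\langle m_+,m_-\rangle$ is normal in $\pi_1(\Omega'')$.

In the product $\Omega'$ we see that the pairs of meridians at the two nodes are $(m_+,\mu)$ and $(m_-,\mu)$. So $\Gamma_1$ is a quotient of $\pi_1(\Omega)$ in which each of $m_+,m_-$ equals $\mu$ or $\mu^{-1}$. The cyclic subgroup
$$\langle\mu\rangle=\langle m_+,m_-\rangle\subset\Gamma_1$$
is normalized by the images of both $\pi_1(\Omega')$ and $\pi_1(\Omega'')$, and is therefore normal. The quotient is $\pi_1(Y_1)=\pi_1(B_1)$, so $\Gamma_1$ is solvable.

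Finally, $\mu$ bounds a punctured fiber. Hence $H_1(Y_1\setminus G_1)\cong H_1(B_1)\cong H_1(\Sigma_1)$. ∎

Call two disjoint simple closed curves on a closed surface a *nonseparating pair* if the complement of their union is connected. By the classification of surfaces, any two nonseparating pairs on oriented surfaces of the same genus are related by an orientation-preserving diffeomorphism.

**Lemma 2.** *For $j=1,2$, there is a symplectic surface $R_j\subset Y_j\setminus G_j$ of genus 6, in the class $5[G_j]\in H_2(Y_j)$, containing a nonseparating pair that generates $H_1(Y_j\setminus G_j)$.*

*Proof.* The surface $G_j$ is a union of two punctured tori. Let $W$ be the one that comes from the section. Choose $f\colon G_j\to S^1$ constant on $W$ and of degree one on a loop in the other punctured torus, and let $R_j$ be the 5-cable. It has Euler characteristic $-10$, hence genus 6, and it contains five disjoint parallel copies of $W$.

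Choose one simple closed curve in the first copy and one in the second, so that together they project to a basis of $H_1(\Sigma_1)$. Each is nonseparating in its own copy of $W$, so they form a nonseparating pair. They generate $H_1(Y_j\setminus G_j)$ by Lemma 1. ∎

## 4. Hirzebruch's surface

**Lemma 3.** *There is a symplectic 4-manifold $X$ with $\chi(X)=5$ and $\sigma(X)=4$, containing a symplectic surface $R$ of genus 6 and square zero, such that:*

1. *$X$ is a one-point blow-up of an aspherical manifold, and the exceptional sphere meets $R$ transversely in one point;*
2. *$X\setminus R$ contains a closed oriented surface of square $-1$;*
3. *$\pi_1(R)\to\pi_1(X)$ is onto;*
4. *$R$ contains a nonseparating pair whose curves are both zero in $H_1(X;\mathbb Z)$.*

*Proof.* **The construction.** Let $P$ be $\mathbb{CP}^1\times\mathbb{CP}^1$, with coordinates $(t,x)$, blown up at the three points $(p,p)$ for $p\in\{0,1,\infty\}$. This is the quintic del Pezzo surface: $e(P)=7$, $K_P^2=5$, and $-K_P$ is ample.

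Let $E_p$ be the exceptional curves, and let $V_p$, $H_p$, $\Delta$ be the proper transforms of $\{t=p\}$, $\{x=p\}$, $\{x=t\}$. These ten spheres have square $-1$, and their sum $L$ has class $-2K_P$. They cross in 15 points, three on each sphere: $E_p$ meets $V_p$, $H_p$ and $\Delta$, while $V_p$ meets $H_q$ for $q\ne p$.

Let $\pi\colon S\to P$ be the normal $(\mathbb Z/5)^2$-cover, branched along $L$, defined by
$$u^5=t(t-1),\qquad v^5=x(x-1)(x-t).$$
The orders $(k,l)$ of the two right-hand sides along the ten curves are:

| $V_0,V_1$ | $E_0,E_1$ | $V_\infty$ | $E_\infty$ | $H_0,H_1,\Delta$ | $H_\infty$ |
|---|---|---|---|---|---|
| $(1,0)$ | $(1,2)$ | $(-2,-1)$ | $(-2,-3)$ | $(0,1)$ | $(0,-3)$ |

At each crossing the two vectors are independent modulo 5. So each crossing has a single preimage, near which $\pi$ is $(z,w)\mapsto(z^5,w^5)$. In particular, $S$ is smooth and connected.

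For each of the ten spheres $A$, the reduced preimage $\hat A$ is a 5-fold cyclic cover of $A$, totally branched at three points. It therefore has genus 2. Since $\pi^*A=5\hat A$ and $\deg\pi=25$, it has square $-1$.

We have $e(P\setminus L)=2$, and each sphere minus its crossings has $e=-1$. Counting preimages and applying the ramification formula gives
$$e(S)=25\cdot2-5\cdot10+15=15,\qquad K_S\equiv\pi^*\big(K_P+\tfrac45L\big)=-\tfrac35\pi^*K_P .$$
Thus $K_S$ is ample and $K_S^2=45=3e(S)$, so $\sigma(S)=\chi(S)=5$. By Yau's theorem [Y], a surface with ample $K$ and $K^2=3e$ is a ball quotient. Hence $S$ is aspherical. (We use this only for minimality.)

Smooth the two nodes of the chain $\hat V_0\cup\hat E_0\cup\hat\Delta$. The result is a symplectic surface of genus 6 and square $-3+4=1$. Blow up one of its points to obtain $R\subset X=S\#\overline{\mathbb{CP}}{}^2$. This proves assertion 1. The curve $\hat V_1$ misses the chain, which proves assertion 2.

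**The fundamental group.** The functions $(t,u)$ define a holomorphic map from $S$ to the smooth projective curve $C$ with equation $u^5=t(t-1)$. Its general fiber is the connected curve $v^5=x(x-1)(x-t)$. Its fiber over $t=p\in\{0,1,\infty\}$ is $\hat V_p\cup\hat E_p$. The curve $\hat\Delta$ is a section, because $\hat\Delta$ and $C$ both have degree 5 over the $t$-line.

Removing the singular fibers leaves a fiber bundle with a section, whose fundamental group maps onto $\pi_1(S)$. So the union of $\hat\Delta$ and any regular fiber carries $\pi_1(S)$. We may take this fiber inside a regular neighborhood of $\hat V_p\cup\hat E_p$. It follows that
$$\pi_1(\hat V_p\cup\hat E_p\cup\hat\Delta)\to\pi_1(S)\quad\text{is onto for each }p. \tag{3}$$
Every loop in the chain for $p=0$ is homotopic in $S$ to a loop in its smoothing. This proves assertion 3.

**The two curves.** Let $Q=\ker(H_1(S)\to H_1(C))$, with integer coefficients. Since $\hat\Delta$ is a section, (3) shows that $Q$ is the image of $H_1(\hat V_p)\oplus H_1(\hat E_p)$ for *each* $p$. We compare $p=0$ with $p=\infty$.

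Let $\tau$ and $\zeta$ be the deck transformations that multiply $u$ and $v$, respectively, by $e^{2\pi i/5}$. If $A$ has orders $(k,l)$, then the monodromy around $A$ is $\tau^k\zeta^l$, and this element fixes $\hat A$ pointwise. The table gives
$$\tau=1\text{ on }\hat V_0,\qquad \tau=\zeta^3\text{ on }\hat E_0,\qquad \tau=\zeta^2\text{ on }\hat V_\infty,\qquad \tau=\zeta\text{ on }\hat E_\infty .$$
Consider the operator $\Theta=(\tau-\zeta)(\tau-\zeta^2)$ on first homology. It vanishes on $H_1(\hat V_\infty)$ and $H_1(\hat E_\infty)$, hence on $Q$. Therefore $\Theta H_1(\hat V_0)$ and $\Theta H_1(\hat E_0)$ map to zero in $H_1(S)$.

The quotient of each of $\hat V_0$ and $\hat E_0$ by $\zeta$ is a sphere. So the eigenvalues of $\zeta$ on its first homology $\mathbb Z^4$ are the four primitive fifth roots of unity. Consequently $\det(\zeta^i-\zeta^{i'})=5$ whenever $i\not\equiv i'\pmod 5$, and $\det\Theta=25$ on both curves.

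A subgroup of index 25 in $\mathbb Z^4$ contains a primitive vector, since its first invariant factor $d$ satisfies $d^4\mid25$. A primitive homology class on a closed surface is represented by a nonseparating simple closed curve. We thus obtain such curves on $\hat V_0$ and on $\hat E_0$, both zero in $H_1(S)=H_1(X)$. Chosen away from the nodes and the blown-up point, they form a nonseparating pair on $R$. This proves assertion 4. ∎

## 5. Simply connected sums

Call $(Z,G)$ a *good pair* if

- $Z$ is a closed minimal symplectic 4-manifold,
- $G\subset Z$ is a symplectic surface of genus 2 and square zero, and
- $Z\setminus G$ is simply connected and contains a closed oriented surface of square $-1$.

Then $Z$ is simply connected and its intersection form is odd.

**Proposition 4.** *There are good pairs with $(\chi,\sigma)=(10,3)$ and $(10,2)$.*

*Proof.* For $j=1,2$, form
$$Z=X\#_{R=R_j}Y_j,$$
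using a diffeomorphism that takes the nonseparating pair of Lemma 3 to that of Lemma 2. By (1), $\chi(Z)=10$ and $\sigma(Z)=4-j$. The manifold $Z$ is minimal by Section 2. It contains $G_j$ and a disjoint surface of square $-1$.

The meridian of $R$ bounds a disk in the exceptional sphere of $X$. Van Kampen's theorem therefore identifies $\pi_1(Z\setminus G_j)$ with the pushout of
$$\pi_1(X)\longleftarrow\pi_1(R)\longrightarrow\Gamma_j .$$
The left arrow is onto. So the pushout is a quotient of $\Gamma_j$, and it is solvable by Lemma 1. Its abelianization is generated by the two curves of Lemma 2, and these have been identified with curves that vanish in $H_1(X)$. A solvable group with trivial abelianization is trivial. Hence $(Z,G_j)$ is good. ∎

**Proposition 5.** *Let $(Z,G)$ be a good pair, let $j\in\{0,2\}$, and put $Z'=Z\#_{G=G_j}Y_j$. Then $Z'$ belongs to a good pair, and*
$$\chi(Z')=\chi(Z)+1,\qquad\sigma(Z')=\sigma(Z)-j .$$
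*If $j=0$, then $Z'$ also contains a homologically nontrivial Lagrangian torus with simply connected complement.*

*Proof.* The invariants and minimality follow from Section 2, and the surface of square $-1$ survives. Let $G'=G_j\times\{\mathrm{pt}\}$ lie in the gluing hypersurface $G_j\times S^1$. For $j=0$ we use the product framing of $D\times\Sigma_2$.

Up to homotopy, $Z'\setminus G'$ consists of the two exteriors glued along $G_j\times(S^1\setminus\mathrm{pt})$. The exterior of $G$ is simply connected. So $\pi_1(Z'\setminus G')$ is obtained from $\pi_1(Y_j\setminus G_j)$ by killing all loops on a parallel copy of $G_j$.

For $j=2$, this quotient is solvable and has trivial abelianization by Lemma 1, so it is trivial. For $j=0$, the space $Y_0\setminus G_0$ is a punctured torus bundle and the parallel copy is a section. Killing the section leaves the generators $a,b$, subject to $\phi_*(a)=a$ and $\phi_*(b)=b$. This group is trivial by (2). Thus $(Z',G')$ is good.

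Now let $j=0$. Choose simple closed curves $\alpha,\beta\subset T^2\setminus D$ meeting transversely once, and likewise $\gamma,\delta\subset\Sigma_2\setminus c$. The torus $T=\alpha\times\gamma$ is Lagrangian. It meets $\beta\times\delta$ transversely once, so it is homologically nontrivial.

The meridian of $T$ is the commutator of two generators of the punctured torus $(\beta\times\delta)\setminus T$. One of these is freely homotopic to $q\times\delta$, where $q\in\beta\setminus\alpha$. Moving $q$ towards $0$ within $T^2\setminus\alpha$ carries this loop, in the complement of $T$, into the simply connected exterior of $G$ in $Z$. So this generator is trivial, and so is the meridian. Hence $\pi_1(Z'\setminus T)=\pi_1(Z')=1$. ∎

## 6. Proof of the Theorem

Proposition 4 gives good pairs with $(\chi,\sigma)=(10,3)$ and $(10,2)$. One sum with $Y_2$ gives $(11,1)$ and $(11,0)$. Now sum each of these four with $Y_0$ one or more times.

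For every $(n,s)$ in the Theorem, this produces a simply connected minimal symplectic manifold $(M,\omega)$ with odd intersection form and $(\chi,\sigma)=(n,s)$. It has $b^+=2n-1$ and $b^-=2n-1-s$. By Freedman's theorem [F], it is homeomorphic to $M_{n,s}$.

By Proposition 5, $M$ contains a homologically nontrivial Lagrangian torus $T$ with simply connected complement. A small perturbation of $\omega$ makes $T$ symplectic [G, Lemma 1.6]. The manifold stays minimal, because minimality does not depend on the symplectic form when $b^+>1$ [T2].

The infinite families now come from knot surgery on $T$. This step is standard (compare [AHP]), and we include it for completeness. We use the following facts about closed simply connected 4-manifolds with $b^+>1$. Here $SW$ is the Seiberg–Witten invariant, viewed in the group ring of $H^2$, and the classes in its support are called basic.

**(a)** [FS1; FS4, Lecture 3] Let $T\subset M$ be a torus of square zero with simply connected complement. Knot surgery on $T$ with a knot $J$ gives a manifold $M_J$ homeomorphic to $M$. Under the natural identification of intersection lattices,
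$$SW_{M_J}=SW_M\cdot\Delta_J(e^{2T}),$$
where $\Delta_J$ is the symmetrized Alexander polynomial. If $M$ and $T$ are symplectic and $J$ is fibered, then $M_J$ is symplectic.

**(b)** [T1, T2] The canonical class $K$ of a symplectic form $\omega$ has coefficient $\pm1$ in $SW$, and every other basic class $\kappa$ satisfies $\kappa\cdot\omega<K\cdot\omega$. If $K-2A$ is basic and $A\neq0$, then $A$ is represented by an embedded symplectic surface whose components $A_i$ have genus $1+A_i^2$. In particular, $A^2\ge0$ if the manifold is minimal.

**(c)** [KMT; N, §4.6] Basic classes vanish on embedded tori of square zero. If $M'\#N$ has a basic class, then one summand, say $N$, has $b^+=0$. In that case, if $\kappa'+\nu$ is basic, with $\kappa'\in H^2(M')$ and $\nu\in H^2(N)$, then so is $\kappa'-\nu$.

**Every $M_J$ is irreducible.** We follow Kotschick's argument [K]. Let $d$ be the top exponent of $\Delta_J$. By (a) and (b), the class $K+2dT$ is basic for $M_J$, since it gives the unique term of the product on which $\omega$ is largest.

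Suppose that $M_J=M'\#N$. By (c) we may assume $b^+(N)=0$. Let $\nu\in H^2(N)$ be the component of $K+2dT$; it is a characteristic class for the form of $N$. By (c) and (a),
$$K+2dT-2\nu=\kappa+2iT$$
for some integer $i$ and some basic class $\kappa$ of $M$. Pairing with $T$ gives $\nu\cdot T=0$. Also $\kappa=K-2A$ with $A=\nu+(i-d)T$, so (b) gives $\nu^2=A^2\ge0$.

Since $N$ is negative definite, $\nu=0$, and so the form of $N$ is even. Donaldson's diagonalization theorem [D] now gives $b_2(N)=0$. Thus $N$ is a homotopy sphere.

**The two families.** Let $d\ge1$. If $J$ is the connected sum of $d$ trefoils, then $J$ is fibered and $M_J$ is symplectic.

If $J$ is the connected sum of $d$ copies of the knot $5_2$, then $\Delta_J(t)=(2t-3+2t^{-1})^d$. Suppose that $M_J$ had a symplectic form $\omega'$. After a small perturbation we may assume $\omega'\cdot T\ne0$. By (a), the terms of $SW_{M_J}$ on which $\omega'$ is largest have coefficients divisible by $2^d$. This contradicts (b). Since $b^->1$, the same argument excludes a symplectic form inducing the opposite orientation.

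**Both families are infinite.** In either family, $\Delta_J$ has top exponent $d$. The part of $SW_M$ supported on $K+2\mathbb ZT$ is nonzero. So by (a), $M_J$ has two basic classes that differ by $2lT$ for some $l\ge2d$.

The largest divisibility of a difference of two distinct basic classes is a finite diffeomorphism invariant, and we have just shown that it tends to infinity with $d$. Each family therefore contains infinitely many diffeomorphism types. ∎

## References

[A] A. Akhmedov, *Small exotic 4-manifolds*, Algebr. Geom. Topol. 8 (2008), 1781–1794.

[ABBKP] A. Akhmedov, S. Baldridge, R. İ. Baykur, P. Kirk, B. D. Park, *Simply connected minimal symplectic 4-manifolds with signature less than −1*, J. Eur. Math. Soc. 12 (2010), 133–161.

[AHP] A. Akhmedov, M. C. Hughes, B. D. Park, *Geography of simply connected nonspin symplectic 4-manifolds with positive signature*, Pacific J. Math. 261 (2013), 257–282.

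[AP] A. Akhmedov, B. D. Park, *Exotic smooth structures on small 4-manifolds with odd signatures*, Invent. Math. 181 (2010), 577–603.

[APSY] A. Akhmedov, B. D. Park, S. Sakallı, S.-K. Yeung, *Finite cyclic fundamental groups and exotic universal covers from the Cartwright–Steger surface*, arXiv:2610.23711.

[APY] A. Akhmedov, B. D. Park, S.-K. Yeung, *Symplectic configurations on Dolgachev surfaces and exotic four-manifolds*, arXiv:2612.04852.

[AS] A. Akhmedov, S. Sakallı, *On the geography of simply connected nonspin symplectic 4-manifolds with nonnegative signature*, Topology Appl. 206 (2016), 24–45; arXiv:1506.00230.

[ASY] A. Akhmedov, S. Sakallı, S.-K. Yeung, *Complex ball quotients and new symplectic 4-manifolds with nonnegative signatures*, Taiwanese J. Math. 28 (2024), 29–53.

[B] R. İ. Baykur, *Small exotic 4-manifolds with signature zero*, arXiv:2611.39081.

[BC] I. Bauer, F. Catanese, *A volume maximizing canonical surface in 3-space*, Comment. Math. Helv. 83 (2008), 387–406.

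[BH] R. İ. Baykur, N. Hamada, *Exotic 4-manifolds with signature zero*, arXiv:2305.10908.

[BK] S. Baldridge, P. Kirk, *A symplectic genus 2 surface in an exotic $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$ with simply connected complement*, arXiv:2612.00541.

[CD] F. Catanese, M. Dettweiler, *Vector bundles on curves coming from variation of Hodge structures*, arXiv:1505.05064.

[D] S. K. Donaldson, *An application of gauge theory to four-dimensional topology*, J. Differential Geom. 18 (1983), 279–315.

[F] M. H. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982), 357–453.

[FS1] R. Fintushel, R. J. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998), 363–400.

[FS2] R. Fintushel, R. J. Stern, *Symplectic surfaces in a fixed homology class*, J. Differential Geom. 52 (1999), 203–222.

[FS3] R. Fintushel, R. J. Stern, *Families of simply connected 4-manifolds with the same Seiberg–Witten invariants*, Topology 43 (2004), 1449–1467.

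[FS4] R. Fintushel, R. J. Stern, *Six lectures on four 4-manifolds*, in Low Dimensional Topology, IAS/Park City Math. Ser. 15, Amer. Math. Soc., 2009; arXiv:math/0610700.

[G] R. E. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995), 527–595.

[H] F. Hirzebruch, *Arrangements of lines and algebraic surfaces*, in Arithmetic and Geometry, Vol. II, Birkhäuser, 1983, 113–140.

[K] D. Kotschick, *The Seiberg–Witten invariants of symplectic four-manifolds (after C. H. Taubes)*, Astérisque 241 (1997), 195–220.

[KMT] D. Kotschick, J. W. Morgan, C. H. Taubes, *Four-manifolds without symplectic structures but with nontrivial Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995), 119–124.

[N] L. I. Nicolaescu, *Notes on Seiberg–Witten Theory*, Grad. Stud. Math. 28, Amer. Math. Soc., 2000.

[S] I. Smith, *Symplectic submanifolds from surface fibrations*, Pacific J. Math. 198 (2001), 197–205.

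[T1] C. H. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994), 809–822; and *More constraints on symplectic forms from Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995), 9–13.

[T2] C. H. Taubes, *SW ⇒ Gr: from the Seiberg–Witten equations to pseudo-holomorphic curves*, J. Amer. Math. Soc. 9 (1996), 845–918.

[U] M. Usher, *Minimality and symplectic sums*, Int. Math. Res. Not. (2006), Art. ID 49857.

[Y] S.-T. Yau, *Calabi's conjecture and some new results in algebraic geometry*, Proc. Natl. Acad. Sci. USA 74 (1977), 1798–1799.
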